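# Back-reaction in overcritical potentials and self-consistent Hadamard states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that back-reaction restores the ground state of a charged scalar field in overcritical static potentials on four-dimensional Minkowski space. For small coupling $e$ and every smooth, compactly supported external charge density of size up to $\exp(c/e^2)$, the semi-classical Maxwell equations have an exact static solution in which the total potential is subcritical and the field is in a Hadamard ground state. The current is renormalized by point splitting, with no cut-off and no symmetry assumption. We also identify the weak coupling limit of the potential. Around an overcritical nucleus the state then contains a condensate, whereas an antisymmetric source is screened by vacuum polarization alone.

## 1 Introduction

A charged scalar field in a weak static electric potential $V$ has a ground state, and M. Wrochna [Wro12] showed that this state satisfies the Hadamard condition. Once $-\Delta+m^2-V^2$ acquires negative spectrum, the energy is unbounded below and no ground state is left. Such potentials are called *overcritical*, and their instability is the bosonic form of the *Klein paradox* [Ful89].

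The instability belongs to a model in which the potential is held fixed. In semi-classical electrodynamics the expectation value of the renormalized current is a source in Maxwell's equations [Mar03], so the field can screen the external charge. The closing section of [Wro12] suggests that this might exclude overcritical potentials altogether. In static form the question reads: *Given an overcritical external charge, is there a self-consistent total potential in which the field has a Hadamard ground state?*

We show that the answer is positive in four dimensions. The only restriction on size is that $e^2$ times the logarithm of a Lebesgue norm of the source be small. In other words, the source may be as large, and as concentrated, as a fixed power of the Landau scale.

The problem has been approached from three directions.

- A. B. Migdal [Mig77] and A. Klein and J. Rafelski [KR75] argued that a supercritical nucleus is screened by a *charged condensate*. A recent treatment in the classical limit is given in [ACK23]. These are physical arguments, which do not construct solutions with the full renormalized current.
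- J. Ambjørn and S. Wolfram [AW83] found numerically that *vacuum polarization* stabilizes a scalar field between two opposite charges in $1+1$ dimensions. S. Sanz-Wuhl and J. Zahn [SZ26] confirmed this, again numerically, with the Hadamard-renormalized current. They list the removal of instabilities in four-dimensional QED as an open problem.
- For the *Dirac field*, C. Hainzl, M. Lewin and É. Séré [HLS05a, HLS05b] constructed self-consistent vacua with an ultraviolet cut-off. The Landau pole prevents its removal at fixed physical charge, and renormalization was obtained in the sense of asymptotic series in [GLS11].

We work directly with the renormalized equation and meet two difficulties. Its linear part changes sign at the Landau pole. Moreover, there is no exclusion principle, so the covariance of a ground state can be arbitrarily large near the critical threshold.

The paper is organized as follows. In Section 2 we define the equations and state the existence theorem (*Theorem 2.2*) and the description of the solutions (*Theorem 2.3*).

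In Section 3 we estimate the vacuum charge without assuming a spectral gap. The central result is a screening inequality (*Proposition 3.5*). It bounds the nonlinear vacuum charge from one side, with a constant that is only logarithmic in the strength of the field.

In Section 4 we treat the Landau pole as a Helmholtz resolvent and solve the equations by degree theory. Section 5 discusses the scope of the result. Appendix A lists the standard estimates that we use.

### 1.1 Notations

We set $m=1$ and $\epsilon=(1-\Delta)^{1/2}$ on $L^2(\mathbb R^3)$. Potentials and densities are real. We write $\|\cdot\|_p$ for Lebesgue norms, $\|\cdot\|$ for the operator norm and $\mathfrak S^p$ for the Schatten classes. The space $C_b^k$ consists of functions with $k$ bounded continuous derivatives, and $\dot H^1=\{U\in L^6:\nabla U\in L^2\}$.

With $\delta_yV=V(\cdot+y)-V$, we define Banach spaces $\mathcal X$, $\mathcal Y$ by
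$$\|V\|_{\mathcal X}=\|V\|_6+\sup_{y\ne0}|y|^{-5/14}\|\delta_yV\|_{7/2},\qquad \|f\|_{\mathcal Y}=\|f\|_{7/6}+\|f\|_{5/4}.$$
The space $\mathcal X$ scales like $\dot H^1$ but contains $\sin|x|/|x|$. By the Sobolev and Hölder inequalities,
$$\|U\|_{\mathcal X}\le C\|\nabla U\|_2,\qquad \|\delta_yV\|_p\le C|y|^{3/p-1/2}\|V\|_{\mathcal X}\quad(7/2\le p\le6).\tag{1.1}$$

For an operator $E$ with integral kernel $E(x,x')$, we denote by $E[y]$ the function $x\mapsto E(x,x+y)$. Constants $C,c$ may change from line to line.

## 2 Semi-classical Maxwell equations in the static case

### 2.1 Ground states

For $V\in L^6$ we consider the Klein–Gordon equation
$$\big[(\partial_t-\mathrm iV)^2+\epsilon^2\big]\phi=0,\tag{2.1}$$
and set
$$L(\lambda)=\epsilon^2-(\lambda-V)^2,\qquad h=h_V=L(0).$$
The operator $h$ is self-adjoint on $H^2$, with essential spectrum $[1,\infty)$.

We call $V$ *subcritical* if $h\ge0$, that is if $\|V\epsilon^{-1}\|\le1$, and *overcritical* otherwise. A subcritical potential is *critical* if $\ker h\ne0$ and *strictly subcritical* if not. In the critical case $\ker h$ is spanned by a positive function, by the Perron–Frobenius theorem.

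Let $V$ be subcritical. In the variables $(h^{1/2}\phi,-\mathrm i\partial_t\phi)$ the evolution (2.1) is $\mathrm e^{\mathrm ita}$, where
$$a=\begin{pmatrix}0&h^{1/2}\\h^{1/2}&2V\end{pmatrix}$$
is self-adjoint on $H^1\oplus H^1$. Let $F$ be the lower right entry of the spectral measure of $a$. It is a positive operator-valued measure that commutes with complex conjugation, with $F(\mathbb R)=1$ and $L(\lambda)\,dF(\lambda)=0$. The Schur complement formula gives
$$\zeta L(\zeta)^{-1}=\int\frac{dF(\lambda)}{\lambda-\zeta},\qquad\zeta\notin\mathbb R.\tag{2.2}$$

**Definition 2.1.** A *ground state* for $V$ is a pair of positive measures $\mathcal M^\pm$, supported in $\pm[0,\infty)$ and with values in the bounded operators on $L^2$, such that
$$L(\lambda)\,d\mathcal M^\pm=0,\qquad \mathcal M^+(\mathbb R)=\mathcal M^-(\mathbb R)=:\gamma,\qquad|\lambda|\,d\mathcal M=dF.\tag{2.3}$$
Here $\mathcal M=\mathcal M^++\mathcal M^-$.

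The operators $S_\pm(t)=\int\mathrm e^{\mathrm i\lambda t}d\mathcal M^\pm$ are then positive bi-solutions of (2.1), and $S_+-S_-$ has Cauchy data $(0,\mathrm i)$. They are therefore the two-point functions $\langle\phi^*\phi\rangle$ and $\langle\phi\phi^*\rangle$ of a quasi-free ground state. For smooth $V$ this state is Hadamard. Indeed, [Wro12, Theorem 2.8] states that a splitting of the causal propagator into bi-solutions, tempered in time and with frequencies in opposite half-lines, satisfies the Hadamard condition.

If $V$ is strictly subcritical, then $F$ vanishes near $0$ and $\int\lambda^{-1}dF=0$ by (2.2). There is then exactly one ground state, the usual *vacuum*. If $V$ is critical, $\mathcal M^\pm$ may have atoms at $0$. These are multiples of the projection onto $\ker h$ and describe a *condensate*.

### 2.2 Renormalized current

Let $V$ be smooth. Put $\sigma=|x-x'|^2-t^2$, and let $\bar V$ be the mean of $V$ over the segment $[x,x']$. The symmetrized Hadamard parametrix is
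$$H=\frac{u}{4\pi^2\sigma}+v\log\frac{|\sigma|}{\ell^2},\qquad u=\mathrm e^{\mathrm it\bar V},\qquad v=\frac u{16\pi^2}\Big(1-\frac{\mathrm it}6\Delta V(x)+O(t^2+|x-x'|^2)\Big),\tag{2.4}$$
where $v$ is the Hadamard series truncated at high order, see [BW20]. The displayed terms follow from the transport equation. It expresses the leading coefficient of $16\pi^2v/u$ as the mean, along the space-time segment, of
$$u^{-1}\big[(\partial_t-\mathrm iV)^2+\epsilon^2\big]u=1-\tfrac{\mathrm it}3\Delta V+O(t^2+|x-x'|^2).$$

For a Hadamard state, $S_{\rm reg}=\frac12(S_++S_-)-H$ is $C^1$ [Rad96, SV01]. The renormalized charge and current densities are the values at $t=0$, $x'=x$ of
$$\rho=-2\big(\mathrm i\partial_t+V(x)\big)S_{\rm reg},\qquad\mathbf j=-\mathrm i(\nabla_x-\nabla_{x'})S_{\rm reg}.$$
The static semi-classical Maxwell equations read
$$-\Delta V=\nu+e^2\rho,\qquad\mathbf j=0.\tag{2.5}$$
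Here $\nu$ is $e$ times the external charge density, so that $\int\nu=Ze^2$ for a nucleus of charge $Ze$. The external potential is $V_{\rm ext}=(-\Delta)^{-1}\nu$.

Changing the length $\ell$ adds a multiple of $\Delta V$ to $\rho$, which is a charge renormalization. We fix $\ell$ so that $e$ is the charge seen at large distances. The linear response of the vacuum is then $-\Pi\Delta V$ (Proposition 3.3), where $\Pi$ is the radial Fourier multiplier
$$\Pi(\xi)=\frac1{16\pi^2}\int_0^1(1-2s)^2\log\big(1+s(1-s)\xi^2\big)\,ds,\qquad\xi\ge0.\tag{2.6}$$
The *Landau scale* $\Lambda$ is defined by $e^2\Pi(\Lambda)=1$. For small $e$ it is comparable to $\exp(24\pi^2/e^2)$.

### 2.3 Self-consistent ground states

**Theorem 2.2.** *There are absolute constants $c_0,C>0$ with the following property. Let $e>0$ and $\nu\in C_{\rm c}^\infty(\mathbb R^3)$ satisfy*
$$e^2\log(2+\|\nu\|_{\mathcal Y})\le c_0.\tag{2.7}$$
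*Then there exist a subcritical potential $V\in C_b^\infty\cap L^6$ and a Hadamard ground state for $V$ that solve (2.5). Moreover $V=U+w$, with*
$$\|\nabla U\|_2\le C(1+\|\nu\|_{\mathcal Y}),\qquad\|w\|_{\mathcal X}\le\Lambda^{-1/40}.$$

For a nucleus of fixed shape and radius $r_0\le1$ one has $\|\nu\|_{\mathcal Y}\le CZe^2r_0^{-3/5}$. Both $Z$ and $1/r_0$ may thus be exponentially large in $1/e^2$.

The subcritical potentials in $\dot H^1$ form a closed convex set. We denote by $V_*$ its point closest to $V_{\rm ext}$ in the norm $\|\nabla\cdot\|_2$.

**Theorem 2.3.** *The solutions in Theorem 2.2 can be chosen so that the following holds.*

1. *$\|\nabla(U-V_*)\|_2\le Ce\,(1+\|\nu\|_{\mathcal Y})^C$. In particular, for fixed $\nu$, $V\to V_*$ in $L^6$ as $e\to0$.*
2. *Fix $\nu\ge0$ with $V_{\rm ext}$ overcritical. For all sufficiently small $e$, the potential $V$ is critical and the state contains a condensate, with $c_\nu e^{-2}\le\|\mathcal M^+(\{0\})\|\le C_\nu e^{-2}$.*
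3. *If $\nu\circ\iota=-\nu$ for some $\iota\in O(3)$, then $V$ is strictly subcritical and the state is its vacuum, throughout the range (2.7).*

## 3 Vacuum polarization

In this section $V\in\mathcal X$ is subcritical and a ground state for $V$ is given. The letter $P$ stands for bounds of the form $C(1+\|V\|_{\mathcal X})^C$. These depend neither on the state nor on the distance of $V$ from criticality.

### 3.1 Expansion of the charge density

The point-split charge density, before subtraction, is the kernel of
$$D=\int(\lambda-V)\,d\mathcal M(\lambda).$$
As in [HLS05a], we expand along the imaginary frequency axis. For real $\omega\ne0$ put
$$G=L(\mathrm i\omega)^{-1},\qquad R=(\epsilon^2+\omega^2)^{-1},\qquad X=2\mathrm i\omega V-V^2,\qquad\mu=(1+\omega^2)^{1/2}.$$
Thus $G^{-1}=R^{-1}+X$, and $R$ is convolution with $R(z)=\mathrm e^{-\mu|z|}/(4\pi|z|)$. From (2.2) and (2.3) we get
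$$\|\omega^2G\|\le1,\qquad\Big\|\int_{-1}^1\omega G\,d\omega\Big\|\le\pi,\qquad\gamma=\int G\,\frac{d\omega}{2\pi}+\frac12\mathcal M(\{0\}),\tag{3.1}$$
$$D=\int(\mathrm i\omega-V)G\,\frac{d\omega}\pi-V\mathcal M(\{0\}).\tag{3.2}$$
The integrals are weak principal values, symmetric under $\omega\mapsto-\omega$.

**Proposition 3.1.** *Let $K=\epsilon^{-2}V^2$ and $\varrho=K^4\gamma K^{*4}$. Then $D=D_1+D_{\rm nl}$ with $D_{\rm nl}=E-2V\varrho$, where*
$$D_1[y]=\int k(y,z)\,\delta_zV\,dz,\qquad k(y,z)=\frac2\pi\int\omega^2R(z)R(y-z)\,d\omega,\tag{3.3}$$
*and, for each fixed $q\in[7/6,3/2)$ and all $y,y'$,*
$$\|E[y]\|_q\le P,\qquad\|E[y]-E[y']\|_{6/5}\le P|y-y'|^{1/2}.\tag{3.4}$$
*The same bounds hold for $D_{\rm nl}$, with $P$ replaced by $P(1+\|\gamma\|)$.*

We call $N=D_{\rm nl}[0]$ the *nonlinear charge density*.

**Proof.** We insert into (3.2) the identity
$$G=\sum_{l<2n}(-RX)^lR+(RX)^nG(XR)^n\tag{3.5}$$
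with $n=4$, and expand the finite sum into monomials in $V$. A monomial of degree $j$ with $l$ factors $X$ has, at $(x,x+y)$, a kernel proportional to
$$\omega^{2l+1-j}\int R(z_1)R(z_2-z_1)\cdots R(y-z_l)\prod_{i=0}^lV(x+z_i)^{a_i}\,dz.\tag{3.6}$$
Here $z_0=0$, $a_0\in\{0,1\}$, the other $a_i$ lie in $\{1,2\}$, and $\sum a_i=j$. Monomials of even degree are odd in $\omega$ and drop out, which is Furry's theorem. For odd $j$, let $D_j$ be the contribution of degree $j$ to (3.2).

*Degrees $j\ge5$.* Let $b=VR^{1/2}$, so that $\|b\|_{\mathfrak S^6}\le P\mu^{-1/2}$ by (A.1). We have
$$R^{1/2}XR^{1/2}=2\mathrm i(\omega R^{1/2})b-b^*b.$$
Each monomial is therefore a product of $j$ factors $b$ or $b^*$ and of contractions $\omega R^{1/2}$, followed by $R^{1/2}$. Integrating in $\omega$ gives $\|D_5\epsilon\|_{\mathfrak S^{6/5}}\le P$, and $\|D_j\epsilon\|_{\mathfrak S^1}\le P$ for $j\ge7$. By (A.2) these terms satisfy (3.4), except possibly $D_5$ when $q<6/5$.

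*Degrees $j=1,3,5$.* Here we use gauge invariance. The operator $(\mathrm i\omega-V)G$ depends only on $\omega+\mathrm iV$. Its homogeneous Taylor terms $\Phi_j(\omega,V)$ therefore satisfy
$$\partial_c\Phi_j(\omega,V+c)=\mathrm i\partial_\omega\Phi_{j-1}(\omega,V+c)$$
for constant $c$. They tend to zero in norm as $|\omega|\to\infty$, so $D_j$ is unchanged when $V$ is replaced by $V+c$.

This is a polynomial identity in $c$ whose coefficients have locally integrable kernels. At almost every point $(x,x+y)$ we may thus take $c=-V(x)$. This replaces each factor $V(x+z_i)$ in (3.6) by $\delta_{z_i}V(x)$. For $j=1$ we obtain (3.3).

For $j=3,5$ and $7/2\le jq\le6$, the $L^q$ norm in $x$ of the product is at most $P\prod|z_i|^{\beta a_i}$, where $\beta=3/(jq)-1/2$ by (1.1). Rescale $z$ by $\mu$, and let $R_0(z)=\mathrm e^{-|z|}/(4\pi|z|)$. The integral over $z_1,\dots,z_{l-1}$ is an $L^2$ function of $z_l$. Also $R_0\in L^2$ and $\|\delta_yR_0\|_2\le C|y|^{1/2}$. By Cauchy–Schwarz, the integrand of $D_j[y]$ has $L^q$ norm at most
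$$P\mu^{2-j-j\beta},\tag{3.7}$$
with an additional factor $(\mu|y-y'|)^{1/2}$ for the difference at $y$ and $y'$.

For $j=3$ we have $\beta>0$, and $\beta=1/3$ when $q=6/5$. Both bounds are then integrable in $\omega$, and (3.4) follows. For $j=5$ and $q=7/6$ we get the missing endpoint, and we interpolate.

*The remainder.* Its integrand, multiplied on the right by $\epsilon$, is $A_1GA_2$, where
$$A_1=(\mathrm i\omega-V)(RX)^4,\qquad A_2=(XR)^4\epsilon.$$
We have $\|R^{1/2}XR^{1/2}\|_{\mathfrak S^6}\le P\mu^{-1/2}$. The bound on $b$ and the Sobolev inequality give $\|XR^{1/2}\|\le P\mu^{1/2}$. Hence $\|A_i\|_{\mathfrak S^2}\le P\mu^{-1}$, and the region $|\omega|\ge1$ contributes at most $P$ in trace norm.

On $[-1,1]$ the first two derivatives of $A_i$ are also bounded by $P$ in $\mathfrak S^2$. By Taylor's formula and the first two bounds in (3.1), we may replace $A_i(\omega)$ by $A_i(0)$ there, at the cost of $P$ in trace norm.

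Finally $K\mathcal M(\{0\})=\mathcal M(\{0\})$, since $h\mathcal M(\{0\})=0$. By the formula for $\gamma$ in (3.1), the remainder and the atom in (3.2) add up to $-2V\varrho+E'$, with $\|E'\epsilon\|_{\mathfrak S^1}\le P$. Also $\|V\varrho\epsilon\|_{\mathfrak S^1}\le P\|\gamma\|$. We conclude by (A.2). ∎

The term $-2V\varrho$ can be arbitrarily large, but it has a useful sign.

**Lemma 3.2.** *We have $\langle N,V\rangle\le P-\|\gamma\|$. For every subcritical $V'\in L^6$ we have $\langle N,V-V'\rangle\le P(1+\|V'\|_6)$.*

**Proof.** By (2.3), $\mathcal M(\{|\lambda|>1\})\le1$ and
$$h\mathcal M([-1,1])=\int_{[-1,1]}\big(|\lambda|-2V\operatorname{sgn}\lambda\big)\,dF.$$
As $1-K=\epsilon^{-2}h$ and $\|K\|\le P$, this gives $\|(1-K)\gamma\|\le P$. Hence $\|\gamma-K^5\gamma K^{*5}\|\le P$. Since $\|V\epsilon^{-2}\|\le1$, we obtain $\|\gamma\|\le P+\operatorname{tr}(V\varrho V)$. The first claim follows, because Proposition 3.1 gives $\langle N,V\rangle\le P-2\operatorname{tr}(V\varrho V)$.

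For the second claim we use $-2V(V-V')\le V'^2-V^2$ and $V'^2\le\epsilon^2$. The contribution of $\varrho$ is then at most
$$\operatorname{tr}(\epsilon\varrho\epsilon)-\operatorname{tr}(V\varrho V)=\operatorname{tr}\big(\epsilon K^4(1-K)\gamma K^{*4}\epsilon\big)\le P.$$
The contribution of $E[0]$ is bounded by (3.4). ∎

### 3.2 Comparison with the Hadamard subtraction

**Proposition 3.3.** *There is a unique length $\ell$ such that, whenever $V\in\mathcal X\cap C_b^\infty$,*
$$\rho=-\Pi\Delta V+N,\qquad\mathbf j=0.$$

**Proof.** The kernel of $\gamma$ is real and symmetric, and $H|_{t=0}$ is symmetric up to $o(|x-x'|)$. Hence $\mathbf j=0$.

To compute $\rho$ we put $x'=x+y$, average over $|y|=r$ and let $r\to0$. The term $D_{\rm nl}$ tends to $N$. The average of $\bar V-V(x)$ is $r^2\Delta V/18+O(r^3)$. By (2.4), the term to be subtracted is
$$\Big(\frac1{36\pi^2}-\frac1{48\pi^2}\log\frac{r^2}{\ell^2}\Big)\Delta V+o(1).\tag{3.8}$$
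Let $k_r(z)$ be the average of $k(y,z)$, which is radial in $z$. The average of $D_1[y]$ equals
$$\int k_r(z)\Big(\delta_zV-z\cdot\nabla V-\tfrac12(z\cdot\nabla)^2V\Big)dz+\frac{\Delta V}6\int k_r(z)|z|^2dz.\tag{3.9}$$

The function $\Psi(|y|)=\int R_0(z)R_0(y-z)|z|^2dz$ is Hölder continuous and decays exponentially, with $\Psi(0)=1/(16\pi)$. Therefore
$$\frac16\int k_r|z|^2dz=\frac1{3\pi}\int\frac{\omega^2}{\mu^3}\Psi(\mu r)\,d\omega=-\frac{\log r^2}{48\pi^2}+\text{const}+o(1).$$
For exactly one $\ell$, the second term of (3.9) cancels (3.8) in the limit.

In the first term of (3.9) the $\omega$-integrand is $O(\mu^{-2})$, so we may set $r=0$. The Fourier transform of $R(z)^2$ is $\frac1{8\pi}\int_0^1(\mu^2+\eta)^{-1/2}ds$, where $\eta=s(1-s)\xi^2$. The resulting multiplier is
$$\frac1{4\pi^2}\int_0^1\!\!\int\omega^2\Big(\frac1{\sqrt{\mu^2+\eta}}-\frac1\mu+\frac\eta{2\mu^3}\Big)d\omega\,ds=\frac1{8\pi^2}\int_0^1\big((1+\eta)\log(1+\eta)-\eta\big)ds,$$
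as one sees by differentiating the integrands twice in $\eta$. An integration by parts in $s$ identifies it with $\xi^2\Pi(\xi)$. ∎

Thus (2.5) is equivalent to
$$-(1-e^2\Pi)\Delta V=\nu+e^2N.\tag{3.10}$$

### 3.3 The screening inequality

The bounds obtained so far are polynomial in $V$. To reach the range (2.7) we need a logarithmic one. It comes from the next lemma, which is a form of the inequality $\langle A^*[\mathcal H,A]\rangle\ge0$ for ground states of a Hamiltonian $\mathcal H$ [BR97], with $A$ a free annihilation operator.

**Lemma 3.4.** *Let $V\in C_{\rm c}^\infty$ be strictly subcritical. Let $\theta>0$ be Lipschitz and exponentially decaying, with $|\nabla\theta|\le\theta$. For $M\ge2$ set*
$$f_\pm=\epsilon^{\pm1/2}\mathrm e^{\Delta/(2M^2)},\qquad T=f_+\theta f_-.$$
*Then $\operatorname{tr}\big((TV+VT)D\big)\le0$.*

**Proof.** Write $\lambda_V=\lambda-V$ and $q_\pm=\lambda_V\mp\epsilon$. Define positive forms on Schwartz functions by
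$$\mathfrak n=\sum_\pm\int q_\pm\,d\mathcal M^\pm\,q_\pm,\qquad\mathfrak n'=\sum_\pm\int|\lambda|\,q_\pm\,d\mathcal M^\pm\,q_\pm.$$
They are bounded on $H^1$, because $\int|\lambda|^3\langle u,d\mathcal M\,u\rangle=\|a(0,u)\|^2$. The equation $(\lambda_V^2-\epsilon^2)\,d\mathcal M^\pm=0$ can be rewritten as
$$(|\lambda|+\epsilon)\,q_\pm\,d\mathcal M^\pm=(\pm V\lambda_V-\epsilon V)\,d\mathcal M^\pm.$$
We multiply by $q_\pm$ on the right, integrate and sum over the signs. The signed measure $\mathcal M^+-\mathcal M^-$ has moments $0$, $1$, $2V$ of orders $0$, $1$, $2$. In particular $\int\lambda_V\,d(\mathcal M^+-\mathcal M^-)\,\lambda_V=0$, and we are left with
$$\mathfrak n'+\epsilon\mathfrak n=-VD\epsilon-\epsilon VD^*.\tag{3.11}$$

Next we claim that $\theta\epsilon+\epsilon\theta\ge0$. For $u_s=\mathrm e^{-s\epsilon}u$,
$$-\frac d{ds}\operatorname{Re}\langle\theta u_s,\epsilon u_s\rangle\ge\operatorname{Re}\langle\theta u_s,\epsilon^2u_s\rangle\ge\int\theta\big(|\nabla u_s|^2+|u_s|^2-|u_s||\nabla u_s|\big)\ge0.$$
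Integration over $s>0$ proves the claim.

Thus $Y=f_-\theta f_-$ satisfies $Y\ge0$ and $Y\epsilon+\epsilon Y\ge0$. Its kernel is a Schwartz function, so we may take the trace of (3.11) against $Y$. The left side has non-negative real part. Since $T=\epsilon Y$ and all kernels are real, the right side equals $-\operatorname{tr}((TV+VT)D)$. ∎

The Landau pole will give $V$ a tiny component whose field energy we cannot bound. The weight $\theta$ allows us to discard it.

**Proposition 3.5.** *There are absolute constants $C,\kappa$ with the following property. Let $B\ge2$, and let $V=U+w$ be strictly subcritical, with $U,w\in C_{\rm c}^\infty$ and*
$$\|\nabla U\|_2+\|U\|_{21/4}+\|\gamma\|\le B,\qquad\|w\|_{\mathcal X}\le B^{-\kappa}.$$
*Then*
$$\langle N,U\rangle\le C\log B\,\|\nabla U\|_2^2+C/B.$$

**Proof.** Let $M,d\ge2$ be parameters, to be fixed at the end.

*The weight.* Let $\Omega$ be the union of one unit lattice cube and of all those on which the $L^6$ norm of $U$ exceeds $1/M$. It consists of at most $C(BM)^6$ cubes. Put $\theta=\exp(-\operatorname{dist}(x,\Omega)/d)$. Then $|\nabla\theta|\le\theta/d$ and $\|\theta\|_p^p\le C(BM)^6d^3$, so
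$$\|\theta\|_{3/2}\le(BM)^Cd^2,\qquad\|\nabla\theta\|_{42/13}+\|\nabla\theta\|_\infty\le(BM)^Cd^{-1/14}.\tag{3.12}$$
On each cube, the $L^6$ norm of $U$ is controlled by its $L^{21/4}$ norm and the $L^2$ norm of $\nabla U$. Summing over the cubes outside $\Omega$ gives
$$\|(1-\theta)U\|_6^6\le CM^{-3/4}B^{21/4}.\tag{3.13}$$

Let $\varphi$ be the Gaussian kernel of $\mathrm e^{\Delta/M^2}$. Denoting the convolution kernels of $f_\pm$ by the same letters, we have
$$T(x+y,x)=\theta(x)\varphi(y)+t_y(x),\qquad t_y=\int f_+(y-z)f_-(z)\,\delta_z\theta\,dz.$$
Hence $\|t_y\|_p\le g(y)\|\nabla\theta\|_p$ for all $p$, with $\|g\|_1+\|g\|_\infty\le M^C$. Lemma 3.4 reads
$$\iint T(x+y,x)\,\big(2V+\delta_yV\big)(x)\,D[y](x)\,dx\,dy\le0.$$
Let $\mathcal T_1$ and $\mathcal T_{\rm nl}$ be the contributions of $D_1$ and $D_{\rm nl}$ to this integral.

*The nonlinear part.* We use Proposition 3.1. Dropping $t_y$ costs $(BM)^C/d$. Dropping $\delta_yV$ costs $B^CM^{-1/10}$, by (1.1) with $p=5$ and the $L^{5/4}$ bound on $D_{\rm nl}[y]$. Replacing $D_{\rm nl}[y]$ by $N$ costs $B^CM^{-1/2}$. What remains is $2\langle N,\theta V\rangle$. With (3.13) we obtain
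$$|\mathcal T_{\rm nl}-2\langle N,U\rangle|\le B^CM^{-1/10}+(BM)^Cd^{-1}+B^C\|w\|_6.\tag{3.14}$$

*The linear part.* The kernel $k$ in (3.3) is positive and even, and $\iint k(y,z)(1+|z|^2)\,dy\,dz<\infty$. By (3.12), replacing $V$ by $U$ in $\mathcal T_1$ costs $(BM)^Cd^2\|w\|_6$. Since $\frac{13}{42}+\frac4{21}+\frac12=1$, dropping $t_y$ then costs at most
$$M^C\|\nabla\theta\|_{42/13}\|U\|_{21/4}\|\nabla U\|_2\le(BM)^Cd^{-1/14}.\tag{3.15}$$
We are left with
$$\iint\varphi(y)k(y,z)\int\theta\,\big[\delta_z(U^2)-(\delta_zU)^2+\delta_yU\,\delta_zU\big]\,dx\,dy\,dz.$$
By evenness we may replace $\int\theta\,\delta_z(U^2)$ with $-\frac12\int\delta_z\theta\,\delta_z(U^2)$, so the first term is again bounded by (3.15). The other two terms of the $x$-integral are together at most $2(|y|^2+|z|^2)\|\nabla U\|_2^2$ in modulus. By scaling,
$$\int R(z)R(y-z)(|y|^2+|z|^2)\,dz\le C\mu^{-3}\mathrm e^{-\mu|y|/2},$$
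and therefore
$$\iint\varphi(y)k(y,z)(|y|^2+|z|^2)\,dy\,dz\le C\int\min\Big(1,\frac{M^3}{\mu^3}\Big)\frac{d\omega}\mu\le C\log M.$$
Thus
$$|\mathcal T_1|\le C\log M\,\|\nabla U\|_2^2+(BM)^C\big(d^{-1/14}+d^2\|w\|_6\big).\tag{3.16}$$

We now choose $M$, then $d$, then $B^\kappa$ as sufficiently large fixed powers of $B$. All error terms in (3.14) and (3.16) become at most $C/B$. The claim follows from $\mathcal T_{\rm nl}\le-\mathcal T_1$. ∎

## 4 Back-reaction

### 4.1 The Landau pole

We separate the pole from the linear propagator, as in [Red58]. We keep its contribution, however, since we want exact solutions.

**Lemma 4.1.** *For small $e$ there are real, $O(3)$-invariant convolution operators $\mathcal G_0,\mathcal G_1$ such that $-(1-e^2\Pi)\Delta(\mathcal G_0+\mathcal G_1)f=f$ for $f\in\mathcal Y$, and*
$$\|\nabla\mathcal G_0f\|_2^2\le2\langle f,\mathcal G_0f\rangle,\qquad\|\nabla\mathcal G_0f\|_2+\|\mathcal G_0f\|_{21/4}\le C\|f\|_{\mathcal Y},\tag{4.1}$$
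$$\|\mathcal G_1f\|_{\mathcal X}\le Ce^{-2}\Lambda^{-1/20}\|f\|_{\mathcal Y},\qquad\|\Delta\mathcal G_0f+f\|_{\dot H^{-1}}\le Ce^2\|f\|_{\mathcal Y}.\tag{4.2}$$

**Proof.** By (2.6), $\Pi$ is increasing, and for $\xi\ge1$ we have
$$\Pi=\frac{\log\xi}{24\pi^2}+O(1),\qquad c\le\xi\Pi'\le C,\qquad\xi^2|\Pi''|\le C.$$
Define $\Lambda_0$ by $e^2\Pi(\Lambda_0)=1/2$, so that $\Lambda_0$ is comparable to $\Lambda^{1/2}$. Write
$$\frac1{\xi^2(1-e^2\Pi)}=m_0+m_1-\frac{c_e}{\xi^2-\Lambda^2},\qquad m_0=\frac{\mathbb 1_{\xi\le\Lambda_0}}{\xi^2(1-e^2\Pi)},\qquad c_e=\frac2{e^2\Lambda\Pi'(\Lambda)}.$$
Then $|m_1|\le Ce^{-2}(\Lambda_0+\xi)^{-2}$. On $[\Lambda/2,2\Lambda]$ this follows from Taylor's formula, and elsewhere from $|1-e^2\Pi|\ge ce^2$.

Let $\mathcal G_0$ be the multiplier $m_0$. Let $\mathcal G_1=m_1-c_e\mathcal R_\Lambda$, where $\mathcal R_\Lambda$ is convolution with $\cos(\Lambda|x|)/(4\pi|x|)$. Their sum is the required right inverse. We have
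$$0\le\xi^2m_0\le2,\qquad|\xi^2m_0-1|\le2e^2\Pi\le Ce^2\xi^{1/10},\qquad\xi^{19/10}|m_1|\le Ce^{-2}\Lambda_0^{-1/10}.$$
All the bounds for $m_0$ and $m_1$ follow from Plancherel's theorem and the embeddings
$$L^{7/6}\subset\dot H^{-15/14},\qquad L^{6/5}\subset\dot H^{-1},\qquad L^{5/4}\subset\dot H^{-9/10},\qquad\dot H^{13/14}\subset L^{21/4}.$$

By (A.3), $\mathcal R_1$ maps $L^{5/4}$ to $L^{7/2}$. The identity $\mathcal R_1f=\epsilon^{-2}f+2\epsilon^{-2}\mathcal R_1f$ shows that it maps $L^{5/4}$ to $\dot H^1+W^{2,7/2}\subset\mathcal X$. By scaling, $\|\mathcal R_\Lambda f\|_{\mathcal X}\le C\Lambda^{-1/10}\|f\|_{5/4}$. ∎

### 4.2 Approximate solutions

We first restore compactness and replace the constraint $h\ge0$ by a penalty.

Let $I_n$ be convolution with a radial mollifier of width $1/n$, followed by multiplication by $\chi_n=\chi(\cdot/n)$. Here $\chi\in C_{\rm c}^\infty$ is radial and equals $1$ near the origin. The operators $I_n$ are uniformly bounded on $L^p$, $\dot H^1$ and $\mathcal X$, because $\|\nabla\chi_n\|_3\le C$ and $\|\delta_y\chi_n\|_{42/5}\le C|y|^{5/14}$.

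For $(U,w)\in\dot H^1\times\mathcal X$ define
$$W=I_n(U+w),\qquad s=\frac1{\max(1,\|W\epsilon^{-1}\|+1/n)},\qquad Q=n\max(-h_W,0).$$
The potential $sW$ is strictly subcritical. Let $\gamma$ and $N$ refer to its vacuum, and put
$$\mathcal N=N-2(WQ)[0],\qquad f=\nu+e^2I_n^*\mathcal N,\qquad\mathcal F_n(U,w)=(\mathcal G_0f,\mathcal G_1f).$$

The operator $Q\ge0$ has finite rank and $\operatorname{tr}(h_WQ)\le0$. With $\tau=\operatorname{tr}(WQW)$ we thus have
$$\operatorname{tr}(\epsilon Q\epsilon)\le\tau,\qquad\|WQ\epsilon\|_{\mathfrak S^1}\le\tau.\tag{4.3}$$

The map $\mathcal F_n$ is continuous and compact. Indeed, $I_n$ is compact into the smooth functions supported in a fixed ball. On these, $Q$ is norm continuous with locally bounded rank. The terms of (3.5), and hence $N$, depend continuously on a strictly subcritical potential, because $G$ is then locally uniformly bounded up to $\omega=0$.

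Let $A=C_1(1+\|\nu\|_{\mathcal Y})$, with $C_1\ge2$ chosen below. From now on $P$ stands for bounds of the form $CA^C$.

**Proposition 4.2.** *For suitable $C_1$ and $c_0$, condition (2.7) implies that every $\mathcal F_n$ has a fixed point satisfying*
$$\|\nabla U\|_2\le A,\qquad\|w\|_{\mathcal X}\le\Lambda^{-1/40},\qquad e^2(\|\gamma\|+\tau)+\|f\|_{\mathcal Y}\le P.\tag{4.4}$$

**Proof.** We choose $c_0$ after $C_1$. By (2.7) we can arrange that $e^2\log(e^{-2}P)$ is as small as we wish. In particular, any fixed power of $e^{-2}P$ will be at most $\Lambda^{1/100}$.

Let $\mathcal O$ be the open set defined by $\|\nabla U\|_2<A$ and $\|w\|_{\mathcal X}<\Lambda^{-1/40}$. Suppose that $(U,w)=t\mathcal F_n(U,w)$ lies in $\overline{\mathcal O}$ for some $t\in(0,1]$. By the Leray–Schauder theorem [LS34], it suffices to show that $(U,w)$ lies in $\mathcal O$ and satisfies (4.4).

We have $\|W\|_{\mathcal X}\le CA$ and $1\le s^{-1}\le CA$. By (4.1),
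$$\tfrac12\|\nabla U\|_2^2\le\langle f,U\rangle=\langle\nu,U\rangle+e^2\langle\mathcal N,I_nU\rangle.\tag{4.5}$$
Put $\Theta=1+\|\gamma\|+\tau$. Proposition 3.1, Lemma 3.2, (4.3) and (A.2) give
$$\|\mathcal N\|_{\mathcal Y}\le P\Theta,\qquad\langle\mathcal N,W\rangle\le P-\Theta.$$
Since $I_nU=W-I_nw$, inequality (4.5) implies
$$0\le P+e^2\big(P-\Theta+P\Theta\Lambda^{-1/40}\big).$$
Hence $e^2\Theta\le P$ and $\|f\|_{\mathcal Y}\le P$. By Lemma 4.1,
$$\|U\|_{21/4}\le P,\qquad\|w\|_{\mathcal X}\le e^{-2}P\Lambda^{-1/20}<\Lambda^{-1/40}.$$

We can now apply Proposition 3.5 to $sI_nU+sI_nw$, with $B=e^{-2}P\ge A$. After division by $s$ it gives
$$\langle N,I_nU\rangle\le C\log B\,\|\nabla U\|_2^2+C.$$
The penalty contributes at most $-2\tau+C\tau\Lambda^{-1/40}\le0$ to $\langle\mathcal N,I_nU\rangle$. Returning to (4.5),
$$\big(\tfrac12-Ce^2\log B\big)\|\nabla U\|_2^2\le C\|\nu\|_{\mathcal Y}\|\nabla U\|_2+C.$$
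The constants $C$ in this inequality do not depend on $C_1$, and the bracket is at least $1/4$. For $C_1$ large we conclude that $\|\nabla U\|_2<A$. ∎

### 4.3 Exact solutions

**Proposition 4.3.** *Under (2.7) there are a subcritical $V=U+w\in\mathcal X$ and a ground state for $V$ such that*
$$U=\mathcal G_0f,\qquad w=\mathcal G_1f,\qquad f=\nu+e^2N.$$
*They satisfy (4.4), with $\tau$ omitted.*

**Proof.** Attach the index $n$ to the fixed points of Proposition 4.2. Along a subsequence, $f_n\rightharpoonup f$ in $\mathcal Y$ and $Q_n$ converges weakly to some $Q\ge0$. Put $U=\mathcal G_0f$, $w=\mathcal G_1f$ and $V=U+w$. By (1.1) and the Kolmogorov–Riesz theorem, $W_n\to V$ in $L^p_{\rm loc}$ for $p<6$, and weakly in $L^6$.

By (4.3) the $Q_n$ are uniformly bounded. Hence $h_{W_n}\ge-O(1/n)$, so $s_n\to1$ and $V$ is subcritical. Also $h_{W_n}Q_n=-Q_n^2/n\to0$, whence $h_VQ=0$.

Let $L_n,G_n,F_n,\mathcal M_n^\pm$ belong to $s_nW_n$. We have $L_n(\lambda)u\to L(\lambda)u$ for $u\in C_{\rm c}^\infty$, locally uniformly in $\lambda$. Together with (3.1) this gives $G_n\to G$ strongly. By (2.2), the measures $\langle u,F_nu\rangle$ converge weakly to $\langle u,Fu\rangle$, and in particular they are tight.

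The measures $\mathcal M_n^\pm$ are uniformly bounded, and $\mathcal M_n(\{|\lambda|>r\})\le1/r$. A further subsequence therefore converges weakly, and we set
$$\mathcal M^\pm=\lim_n\mathcal M_n^\pm+Q\,\delta_{\lambda=0}.$$
All three conditions (2.3) pass to the limit, so this is a ground state for $V$.

By tightness of the $F_n$, the first moments of $\mathcal M_n$ converge as well. The linear terms (3.3) converge because $s_nW_n\rightharpoonup V$. Hence $D_{{\rm nl},n}-2W_nQ_n\to D_{\rm nl}$ as distributions on $\mathbb R^6$.

By Proposition 3.1, (4.3) and (A.2), all these kernels are bounded and Hölder continuous in $y$ with values in $L^{6/5}$, uniformly in $n$. The convergence therefore restricts to $y=0$, giving $\mathcal N_n\rightharpoonup N$. Thus $f=\nu+e^2N$. The bounds follow by lower semicontinuity. ∎

**Lemma 4.4.** *The potential of Proposition 4.3 belongs to $C_b^\infty$.*

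**Proof.** Above the frequency $2\Lambda$, the function $\xi^{-2}(1-e^2\Pi)^{-1}$ is a symbol of order $-2$. By (3.10),
$$V=V_0+g*f,\qquad V_0\in C_b^\infty\cap L^6,\tag{4.6}$$
where $g$ and $\nabla g$ decay rapidly, with $|g|\lesssim|x|^{-1}$ and $|\nabla g|\lesssim|x|^{-2}$. In this proof constants may depend on $e$ and $V$. Since $f\in L^q$ for $7/6\le q<3/2$, we get $V\in L^p$ for $6\le p<\infty$.

We use (3.5) with large $n$ to split $N$ into three parts.

1. The cubic term, written with differences $\delta_zV$. By (3.7) it converges as soon as one difference gains a positive power of $|z|$.
2. The monomials (3.6) of degree $j\ge5$. At $y=0$ they are averages of products of translates of $V$, with the integrable weight $O(\mu^{2-j})$.
3. The remainder and the atom. Their sum has the form $E_1+VE_2$, where the $E_i$ are built from $(RX)^nG(XR)^n$ and $K^n\mathcal M(\{0\})K^{*n}$. Near $\omega=0$ we handle the integrals by Taylor's formula and (3.1), as before.

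By interpolation, $\|\delta_zV\|_{12}\lesssim|z|^\beta$ for some $\beta>0$. The first two parts therefore lie in $L^4$. Moreover $RX$ has norm $O(\mu^{-1/2})$ on $L^2$, and norm $O(\mu)$ from $L^2$ to $L^\infty$. For large $n$ the $E_i$ thus have bounded kernels. Hence $f\in L^4+L^6+L^\infty$, and (4.6) gives $V\in C_b^1$.

Suppose now that $V\in C_b^k$ with $k\ge1$. By the Leibniz rule the first two parts lie in $C_b^k$. In the cubic term, at least one of the three differences carries fewer than $k$ derivatives and is $O(|z|)$.

Also $RX$ has norm $O(\mu^{-1})$ on $L^2$, and norm $O(\mu)$ from $H^i$ to $H^{i+2}$ for $0\le i\le k$. For large $n$ the $E_i$ therefore map $H^{-k-2}$ to $H^{k+2}$, and their kernels are in $C_b^k$. Thus $f\in C_b^k$, and (4.6) gives $V\in C_b^{k+1}$. ∎

**Proof of Theorem 2.2.** The pair constructed in Proposition 4.3 solves (3.10) and has the stated bounds. By Lemma 4.4 the potential is smooth, so the ground state is Hadamard. By Proposition 3.3 the pair solves (2.5). ∎

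### 4.4 The screened potential and the condensate

**Proof of Theorem 2.3.**

*Part 1.* By (4.2) and (4.4),
$$\|-\Delta(U-V_{\rm ext})-e^2N\|_{\dot H^{-1}}\le e^2P.\tag{4.7}$$
We have $\|\nabla V_*\|_2\le\|\nabla V_{\rm ext}\|_2\le CA$. Lemma 3.2 gives $\langle N,V-V_*\rangle\le P$. Also $|\langle N,w\rangle|\le e^{-2}P\Lambda^{-1/40}\le1$. Testing (4.7) with $U-V_*$ yields
$$\langle\nabla(U-V_{\rm ext}),\nabla(U-V_*)\rangle\le e^2P.$$
On the other hand, $U/(1+C\|w\|_6)$ is subcritical. The variational inequality for the closest point $V_*$ therefore gives
$$\langle\nabla(V_*-V_{\rm ext}),\nabla(U-V_*)\rangle\ge-P\Lambda^{-1/40}\ge-e^2P.$$
Subtracting, we obtain $\|\nabla(U-V_*)\|_2^2\le e^2P$.

*Part 2.* The potential $V_*$ is the unique minimizer of $\frac12\|\nabla V\|_2^2-\langle\nu,V\rangle$ among subcritical $V\in\dot H^1$. Comparison with $|V_*|$ shows that $V_*\ge0$. Since $V_{\rm ext}$ is overcritical, $V_*$ lies on the boundary of the subcritical set and is critical. Its positive zero mode $\psi_*$ satisfies $\langle\psi_*,V_*\psi_*\rangle>0$.

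By first-order perturbation theory, there are $\lambda_0,c>0$ such that
$$h_{V_*}+2\lambda_0V_*-\lambda_0^2\ge c\epsilon^2.$$
By Part 1, $L(\lambda_0)\ge c/2$ for the potential $V$ when $e$ is small. As $L(\lambda)$ is concave in $\lambda$ and $L(0)\ge0$, it is invertible for $0<\lambda\le\lambda_0$. By (2.2), $F$ vanishes on this interval. Then (2.3) gives
$$\mathcal M^+(\{0\})\le\gamma\le\mathcal M^+(\{0\})+\lambda_0^{-1}.$$

By (4.7) and Proposition 3.1,
$$\|\nabla(U-V_{\rm ext})\|_2\le e^2P(1+\|\gamma\|).$$
The left side tends to $\|\nabla(V_*-V_{\rm ext})\|_2>0$, so $\|\gamma\|\ge c_\nu e^{-2}$. The upper bound is contained in (4.4). Thus $\|\mathcal M^+(\{0\})\|$ is comparable to $e^{-2}$. Since $h\mathcal M^+(\{0\})=0$, the potential $V$ is critical.

*Part 3.* The vacuum density $N$ is $O(3)$-covariant and odd in $V$, by (3.2). The same is true of the penalty. We may therefore run the construction in the closed subspace of pairs that are odd under $\iota$, and obtain $V\circ\iota=-V$.

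Suppose that $V$ is critical. Its positive zero mode $\psi$ is $\iota$-invariant, so $\langle\psi,V\psi\rangle=0$. As $0$ is an isolated simple eigenvalue of $h$, there is $\psi'\in H^1$ with $h^{1/2}\psi'=-2V\psi$. Then $a(\psi',\psi)=0$, which forces $F(\{0\})\ne0$. This contradicts $dF=|\lambda|\,d\mathcal M$. Hence $V$ is strictly subcritical, and its only ground state is the vacuum. ∎

## 5 Discussion and outlook

In the range (2.7), every external charge admits a self-consistent ground state. Both proposed screening mechanisms occur. Part 2 of Theorem 2.3 is the condensation of [Mig77, KR75], and Part 3 is the four-dimensional counterpart of the effect found in [AW83, SZ26].

Subcriticality limits the total potential independently of the source. Suppose that $|V|\ge q/|x|$ on a shell $r_1<|x|<r_2$, and put $\vartheta=\pi/\log(r_2/r_1)$. Testing $h\ge0$ with $|x|^{-1/2}\sin(\vartheta\log(|x|/r_1))$ on the shell gives
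$$q^2\le\tfrac14+\vartheta^2+r_2^2.$$
Over a long range of distances below the Compton length, the screened Coulomb coupling therefore cannot stay appreciably above $1/2$, whatever the charge of the nucleus within (2.7).

We have not computed $c_0$, and we make no claim about sources at the Landau scale itself. The pole enters our solutions only through the exponentially small term $w$, which need not have finite field energy. We have not proved uniqueness, although the solutions constructed here agree up to $O(e)$ for fixed $\nu$. Whether a time-dependent solution relaxes to one of these states remains open.

## A Trace ideals and the Helmholtz resolvent — basic estimates

The Kato–Seiler–Simon inequality [Sim05, Theorem 4.1] states that $\|f(x)g(-\mathrm i\nabla)\|_{\mathfrak S^p}\le C\|f\|_p\|g\|_p$ for $2\le p\le\infty$. In particular,
$$\|fR^{1/2}\|_{\mathfrak S^p}\le C_p\,\mu^{3/p-1}\|f\|_p,\qquad3<p\le\infty.\tag{A.1}$$

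For an operator $E$ of finite rank we have $\int fE[y]=\operatorname{tr}(E\epsilon\cdot\epsilon^{-1}\tau_yf)$, where $\tau_y$ is a translation. Moreover, the symbol of $\epsilon^{-1}(\tau_y-\tau_{y'})$ has $L^6$ norm at most $C|y-y'|^{1/2}$. By duality and density, for $1\le q<3/2$,
$$\|E[y]\|_q\le C_q\|E\epsilon\|_{\mathfrak S^q},\qquad\|E[y]-E[y']\|_{6/5}\le C|y-y'|^{1/2}\|E\epsilon\|_{\mathfrak S^{6/5}}.\tag{A.2}$$

The resolvent estimate of Kenig, Ruiz and Sogge [KRS87], in the form due to Gutiérrez [Gut04, Theorem 6], states that on $\mathbb R^3$
$$\Big\|\frac{\mathrm e^{\pm\mathrm i|x|}}{4\pi|x|}*f\Big\|_p\le C\|f\|_q\qquad\text{if}\quad\frac1q>\frac23,\quad\frac1p<\frac13,\quad\frac12\le\frac1q-\frac1p\le\frac23.\tag{A.3}$$
We use it with $q=5/4$ and $p=7/2$.
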